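# The recession law of the rock'n'roller

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rock'n'roller is a loaded sphere that rolls on a horizontal plane and has transverse moments of inertia $I_1$ and $I_2=(1+\epsilon)I_1$. When it is tilted through an angle $\theta_0$ and released, its plane of rocking turns first one way and then the other. Lynch and Bustamante found numerically, for $\theta_0=0.95\pi$, that the azimuth swept out is close to $\pi-2\psi_0$, where $\psi_0$ is the initial spin angle. We prove, for the full nonlinear equations, that this angle is $|\kappa(\theta_0)|(\pi-2\psi_0)+O(\epsilon)$, with an explicit factor $\kappa$. We also find the period of the reversals and a sharp criterion for their occurrence. The law holds for exponentially long times and, outside an exponentially small set of initial angles, for all time. Up to an exchange of axes, it covers every admissible mass distribution and all but finitely many amplitudes. For a nearly homogeneous ball, $\kappa$ tends to $1$ as $\theta_0\to\pi$ but to $1/3$ as $\theta_0\to0$.

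## 1. Introduction

Consider a heavy ball whose centre of mass is displaced from its geometric centre along a principal axis, and which rolls without slipping on a horizontal plane. If the other two moments of inertia are equal, the body is Routh's sphere. It conserves the energy, Jellett's quantity $Q_J$ and Routh's quantity $Q_R$, and its rocking motion precesses steadily [1, 2].

Lynch and Bustamante [3] discovered that a minute difference between these two moments makes the precession reverse repeatedly. They named the body the rock'n'roller and the effect *recession*. They associated each reversal with the passage of $(Q_R,Q_J)$ across a critical line. The oscillation of $Q_J$ and $Q_R$ was taken from simulations, so their theory could not predict the extent of the orbit or the time between reversals. They also observed that a body released from rest sweeps out an azimuth $\Phi\approx\pi-2\psi_0$, and left the proof open.

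In a sequel [4], the same authors solved the equations linearized about the upright position and identified recession with box orbits. They also averaged a model anisotropic oscillator, of the kind familiar from the work of Airy and Kamerlingh Onnes on the Foucault pendulum (see [5]). Reversal of *spin*, a different effect, has been studied numerically for Chaplygin's top [6] and established with computer assistance for some orbits of a rattleback [7]. We know of no earlier proof of recession for the nonlinear equations.

We will show that, for small asymmetry and finite amplitude, the rocking plane obeys a pendulum equation in the body frame. It sweeps out the angle $\pi-2\psi_0$ in that frame. The angle seen in space is $|\kappa|$ times as large. For the bodies considered in [3], $\kappa\to1$ as $\theta_0\to\pi$, which explains the observed rule. At other amplitudes the rule can fail badly. For the parameters of the bowling ball in [3], $\kappa$ even changes sign.

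Sections 2 and 3 derive the slow equations. Section 4 proves that they describe the true motion, and Section 5 examines their coefficients. The general tools are Neishtadt's averaging [8], symmetric periodic orbits [9] and reversible KAM theory [10–12]. The versions we need are proved in Section 4 and the Appendix.

## 2. Symmetric Body ($I_1=I_2$): Rocking and Precession

### 2.1 Equations and constants of motion

We follow the notation of [3]. The ball has unit mass and radius, and its centre of mass is offset by $a\in(0,1)$. The Euler angles are $(\theta,\phi,\psi)$, and we write

$$s=\sin\theta,\quad c=\cos\theta,\quad \sigma=\sin\psi,\quad \chi=\cos\psi,\quad f=c-a .$$

In the principal frame $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$, the upward vertical is $\boldsymbol\gamma=(s\sigma,s\chi,c)$. The vector from the contact point to the centre of mass is $\mathbf r=\boldsymbol\gamma-a\mathbf e_3$. With $\mathsf I=\mathrm{diag}(I_1,I_2,I_3)$, the equations of [3] read

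$$\mathsf I\dot{\boldsymbol\omega}+\boldsymbol\omega\times\mathsf I\boldsymbol\omega+\mathbf r\times\Big[\tfrac{d}{dt}(\boldsymbol\omega\times\mathbf r)+\boldsymbol\omega\times(\boldsymbol\omega\times\mathbf r)\Big]=ga\,\mathbf e_3\times\boldsymbol\gamma,\qquad \dot{\boldsymbol\gamma}=\boldsymbol\gamma\times\boldsymbol\omega. \tag{1}$$

They conserve the energy $\mathcal E=\frac12\boldsymbol\omega\cdot\mathsf I\boldsymbol\omega+\frac12|\boldsymbol\omega\times\mathbf r|^2+ga(1-c)$.

We fix $a,I_1,I_3,g$ and put $I_2=(1+\epsilon)I_1$ with $\epsilon\ge0$. We call the parameters *admissible* if $0<I_3\le2I_1$ and $I_3\le1$. These inequalities hold for any symmetric body whose mass lies inside the ball.

Define

$$n=\frac{I_3}{I_1},\qquad m=I_1+s^2+f^2,\qquad \rho=(I_3+s^2+nf^2)^{-1/2},\qquad b=\rho f .$$

These are regarded as functions of $c$, and differentiation gives $b'=\rho^3(I_3+1-ac)>0$. Jellett's and Routh's quantities are

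$$Q_J=I_1(\gamma_1\omega_1+\gamma_2\omega_2)+I_3f\omega_3,\qquad Q_R=\omega_3/\rho .$$

The pair $Q=(Q_J,Q_R)$ is constant when $\epsilon=0$ [1, 2]. Since $\gamma_1\omega_1+\gamma_2\omega_2=s^2\dot\phi$ and $\omega_3=c\dot\phi+\dot\psi$, we have

$$\dot\phi=V_\phi(Q)\equiv\frac{Q_J-I_3bQ_R}{I_1s^2},\qquad \dot\psi=V_\psi(Q)\equiv\rho Q_R-cV_\phi(Q). \tag{2}$$

### 2.2 Averages over pure rocking

When $\epsilon=0$ and $Q=0$, the body rocks in a vertical plane. For amplitude $\theta_0\in(0,\pi)$,

$$m\dot\theta^2=2ga(c-\cos\theta_0),\qquad m\ddot\theta=-(g+\dot\theta^2)as. \tag{3}$$

Put $k=\sin\frac12\theta_0$ and $z=\sin^2\frac12\theta=k^2\sin^2\vartheta$. Then $m=I_1+(1-a)^2+4az$ and

$$dt=\frac{p(z)\,d\vartheta}{\sqrt{ga}},\qquad p(z)=\sqrt{\frac{m}{1-z}},\qquad T=\frac4{\sqrt{ga}}\int_0^{\pi/2}p\,d\vartheta ,$$

where $T$ is the rocking period. We write $\langle\cdot\rangle$ for the time average over this motion.

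The rates (2) have double poles at the instants when $\theta=0$, and are even about those instants. For such functions, $\langle\cdot\rangle$ denotes the Hadamard finite part: remove an interval of half-width $h$ about each pole, discard the term proportional to $1/h$, and let $h\to0$. The finite part of $\int_0^{\pi/2}\csc^2\vartheta\,d\vartheta$ is zero. Hence, for regular $G$,

$$\Big\langle\frac{G(z)}z\Big\rangle=\int_0^{\pi/2}\frac{G(z)p(z)-G(0)p(0)}{z}\,d\vartheta\Big/\int_0^{\pi/2}p\,d\vartheta. \tag{4}$$

We will see that the linear forms

$$\ell_\phi(Q)=\langle V_\phi(Q)\rangle,\qquad \ell_\psi(Q)=\langle V_\psi(Q)\rangle$$

are the rates of precession in space and in the body.

## 3. Asymmetric Body ($I_1\ne I_2$): The Slow Equations

### 3.1 Regular variables

The Euler angles are singular at $\theta=0$, through which the rocking motion passes. The following quantities are regular there:

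$$\zeta=\theta e^{i\psi},\qquad w=\omega_1-i\omega_2=(\dot\theta-is\dot\phi)e^{i\psi}.$$

So is $\phi+\psi$, whose rate of change is $\omega_3+(\gamma_1\omega_1+\gamma_2\omega_2)/(1+c)$. We introduce real variables $x,v,\lambda,\hat\psi,\hat\phi$ by

$$\zeta=(x-i\lambda v)e^{i\hat\psi},\qquad w=(v+i\lambda x)e^{i\hat\psi},\qquad \hat\phi=\phi+\psi-\hat\psi. \tag{5}$$

At $\lambda=0$ the Jacobian of $(x,v,\hat\psi,\lambda)\mapsto(\zeta,w)$ has modulus $x^2+v^2$. These are therefore analytic local coordinates near pure rocking, where $x$ is the signed tilt and $v=\dot x$. The real and imaginary parts of $w\bar\zeta$ give

$$\theta\dot\theta=(1-\lambda^2)xv,\qquad \lambda=-\frac\theta s\,\frac{Q_J-I_3bQ_R}{I_1(x^2+v^2)}. \tag{6}$$

Thus $Q$ can replace $(\lambda,\omega_3)$.

Now write $x=R\cos\tau$ and $v=-R\sin\tau$. On pure rocking, (3) gives $\dot\tau=(v^2-x\dot v)/R^2>0$, and also $\partial\mathcal E/\partial R>0$. For small $Q$ and $\epsilon$ we may therefore eliminate $R$ by fixing

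$$\mathcal E=ga(1-\cos\theta_0),$$

and use $\tau$ as the independent variable.

By (6), the maxima of $\theta$ occur exactly at $\tau=j\pi$. We call them *turning points*. There $\hat\phi$ and $\hat\psi$ agree with $\phi$ and $\psi$ modulo $\pi$. We denote the values of $t,\hat\phi,\hat\psi,Q$ at $\tau=j\pi$ by $t_j,\phi_j,\psi_j,Q_j$. So $\phi_j$ is the visible azimuth of the rocking plane. **Recession** means that $\phi_{j+1}-\phi_j$ changes sign repeatedly, and the recession angle is $\Phi=\sup\phi_j-\inf\phi_j$.

The $\tau$-derivatives of $\hat\psi$, $\hat\phi$ and $Q$ are analytic in $(\tau,\hat\psi,Q,\epsilon)$. The first two vanish when $Q$ and $\epsilon$ are both zero, and the last vanishes when $\epsilon=0$. Putting

$$\mu=\sqrt\epsilon,\qquad Q=\mu q,\qquad X=(\hat\psi,q,\hat\phi),$$

we obtain an exact system

$$\frac{dX}{d\tau}=\mu F(\tau,X,\mu), \tag{7}$$

with $F$ analytic and independent of $\hat\phi$.

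The function $F$ has period $\pi$ in $\hat\psi$, because a half-turn about $\mathbf e_3$ preserves the body. It also has period $\pi$ in $\tau$, because adding $\pi$ to both $\tau$ and $\hat\psi$ leaves $(\zeta,w)$ unchanged. Moreover, (7) is invariant under the three maps

$$(\tau,\hat\psi,q,\hat\phi,\mu)\mapsto
\begin{cases}
(-\tau,\hat\psi,-q,\hat\phi,\mu),&\text{(S1)}\\
(-\tau,-\hat\psi,q,-\hat\phi,\mu),&\text{(S2)}\\
(-\tau,\hat\psi,q,\hat\phi,-\mu).&\text{(S3)}
\end{cases}$$

Here (S1) is time reversal. Composing it with the reflection of the body that changes the signs of $\gamma_1,\omega_2,\omega_3$ gives (S2). Composing it with $(q,\mu)\mapsto(-q,-\mu)$ gives (S3).

### 3.2 The mean rates of change

We compute the $\tau$-average of $F$ at $\mu=0$, beginning with the angles. To first order in $Q$, (2) and (5) give

$$\frac{d\hat\psi}{dt}=V_\psi(Q)+\frac d{dt}\frac{\lambda v}x,\qquad \frac{d\hat\phi}{dt}=V_\phi(Q)-\frac d{dt}\frac{\lambda v}x ,$$

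with coefficients evaluated on pure rocking. The left sides are regular. By (6), $\lambda v/x$ is periodic, and is odd with at most a simple pole about each zero of $x$. Its derivative therefore has zero finite part. The mean rates are thus $\ell_\psi(Q)$ and $\ell_\phi(Q)$.

To find the rate of change of $Q$, regard (1) as the equation of the symmetric body subject to the extra torque

$$\mathbf N=-\epsilon I_1(\dot\omega_2\mathbf e_2+\omega_2\,\boldsymbol\omega\times\mathbf e_2).$$

For the symmetric body, the coefficient of $\dot{\boldsymbol\omega}$ is the symmetric matrix $\mathsf K=\mathsf I_0+|\mathbf r|^2\mathsf 1-\mathbf r\mathbf r^{\mathsf T}$, where $\mathsf I_0=\mathrm{diag}(I_1,I_1,I_3)$. Direct multiplication shows that

$$\mathsf K\mathbf r=\mathsf I_0\mathbf r,\qquad \mathsf K(f\mathbf r+I_1\mathbf e_3)=I_1\rho^{-2}\mathbf e_3 .$$

The torque adds $\mathsf K^{-1}\mathbf N$ to $\dot{\boldsymbol\omega}$. Since $Q_J=\mathsf I_0\boldsymbol\omega\cdot\mathbf r$ and $Q_R$ are constant in its absence,

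$$\dot Q_J=\mathbf N\cdot\mathbf r,\qquad \dot Q_R=\frac\rho{I_1}\,(f\,\mathbf N\cdot\mathbf r+I_1N_3).$$

On pure rocking, $\boldsymbol\omega=\dot\theta(\chi,-\sigma,0)$, so

$$\mathbf N\cdot\mathbf r=\epsilon I_1\sigma\chi\,(s\ddot\theta+f\dot\theta^2),\qquad N_3=\epsilon I_1\sigma\chi\,\dot\theta^2 .$$

Integration by parts gives $\langle s\ddot\theta\rangle=-\langle c\dot\theta^2\rangle$ and $\langle bs\ddot\theta\rangle=\langle(b's^2-bc)\dot\theta^2\rangle$. To leading order, therefore, $\langle\dot Q\rangle=\epsilon\sigma\chi\,\mathbf u$, where

$$\mathbf u=\langle\dot\theta^2\rangle\,(-aI_1,\ \overline W),\qquad W=\rho(I_1-af)+b's^2,\qquad \overline W=\frac{\langle W\dot\theta^2\rangle}{\langle\dot\theta^2\rangle}. \tag{8}$$

### 3.3 Reduction to a pendulum

In the slow time $\bar t=\mu T\tau/2\pi$, the average of (7) at leading order is

$$\frac{d\psi^*}{d\bar t}=\ell_\psi(q^*),\qquad \frac{dq^*}{d\bar t}=\mathbf u\sin\psi^*\cos\psi^*,\qquad \frac{d\phi^*}{d\bar t}=\ell_\phi(q^*). \tag{9}$$

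Define $\Lambda=\ell_\psi(\mathbf u)$ and, when $\Lambda\ne0$, $\kappa=\ell_\phi(\mathbf u)/\Lambda$. To make these explicit, put

$$\beta(c)=a+n\overline W\,b(c),\qquad S_\pm=\Big\langle\overline W\rho\mp\frac{\beta(c)}{1\pm c}\Big\rangle .$$

Then (2) and (8) give

$$\Lambda=\tfrac12\langle\dot\theta^2\rangle(S_++S_-),\qquad \kappa=\frac{S_+-S_-}{S_++S_-}. \tag{10}$$

With $P=\ell_\psi(q^*)$, system (9) implies

$$\frac{d\psi^*}{d\bar t}=P,\qquad \frac{dP}{d\bar t}=\Lambda\sin\psi^*\cos\psi^*,\qquad \frac{d\phi^*}{d\bar t}=D+\kappa P. \tag{11}$$

It has the two integrals

$$H=P^2+\Lambda\cos^2\psi^*,\qquad D=\ell_\phi(q^*)-\kappa\,\ell_\psi(q^*).$$

We state the results for $\Lambda>0$. If $\Lambda<0$, shifting $\psi$ by $\pi/2$ changes the signs of $\mathbf u$ and $\Lambda$ and leaves $\kappa$ unchanged, so the same results apply.

For $0<H<\Lambda$, the angle $\psi^*$ librates about $\pi/2$. For $H>\Lambda$ it rotates. The periods, with $\psi^*$ taken modulo $\pi$, are respectively

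$$\Pi_0=\frac{4K(\sqrt{H/\Lambda})}{\sqrt\Lambda},\qquad \Pi_0=\frac{2K(\sqrt{\Lambda/H})}{\sqrt H}. \tag{12}$$

Here $K$, and later $E$, are the complete elliptic integrals as functions of the modulus. In both cases $d\Pi_0/dH\neq0$.

## 4. Recession of the Asymmetric Body

Throughout this section $\theta_0\in(0,\pi)$ is fixed, with $\Lambda(\theta_0)>0$, and $\epsilon>0$ is sufficiently small. Constants may depend on the body, on $\theta_0$ and on the compact set of initial data, but not on $\epsilon$ or $j$.

### 4.1 The criterion for recession

**Theorem 1.** *Let $\mathcal K$ be a compact set of data $(\psi_0,q_0)$ on which $H\ne0$ and $H\ne\Lambda$. Consider the solution of (1) with energy $ga(1-\cos\theta_0)$ that starts at a turning point with $\phi=0$, $\psi=\psi_0$ and $Q=\sqrt\epsilon\,q_0$. Let $(\psi^*,q^*,\phi^*)$ solve (9) with the same data.*

*There is a constant $c_0>0$, and for each datum a number $\nu=1+O(\epsilon)$, such that, with $\bar t_j=\frac12\nu\sqrt\epsilon\,Tj$,*

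$$\begin{aligned}
\psi_j&=\psi^*(\bar t_j)+O(\epsilon), & Q_j&=\sqrt\epsilon\,q^*(\bar t_j)+O(\epsilon^{3/2}),\\
\phi_{j+1}-\phi_j&=\tfrac12\sqrt\epsilon\,T\,[D+\kappa P(\bar t_j)]+O(\epsilon),\quad & t_{j+1}-t_j&=\tfrac12T+O(\epsilon)
\end{aligned}\tag{13}$$

*for $|j|\le e^{c_0/\sqrt\epsilon}$. Outside a subset of $\mathcal K$ of Lebesgue measure at most $e^{-c_0/\sqrt\epsilon}$, these estimates hold for all $j$.*

Over these ranges of $j$, the precession reverses in every slow period if $D+\kappa P$ takes both signs. It never reverses if $D+\kappa P$ has no zero. Apart from the borderline cases, **recession occurs if and only if**

$$\begin{aligned}
&D^2<\kappa^2H &&\text{when } H<\Lambda,\\
&\kappa^2(H-\Lambda)<D^2<\kappa^2H\ \text{ and }\ \kappa DP<0 &&\text{when } H>\Lambda .
\end{aligned}\tag{14}$$

All the quantities in (14) can be evaluated from the initial conditions.

By (9), the points $Q_j$ lie within $O(\epsilon^{3/2})$ of a straight line parallel to $\mathbf u$. Such an alignment was noticed in the simulations of [3]. To leading order, reversals take place on the line $\ell_\phi(Q)=0$, that is,

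$$Q_J=I_3\,\frac{\langle b/s^2\rangle}{\langle1/s^2\rangle}\,Q_R. \tag{15}$$

### 4.2 Release from rest

**Theorem 2 (recession law).** *Let the body be released from rest at $\theta=\theta_0$, $\phi=0$, $\psi=\psi_0$, where $\psi_0$ lies in a compact interval $\mathcal J\subset(0,\pi/2)$. For some $c_0>0$ the following hold.*

*(a) For $|j|\le e^{c_0/\sqrt\epsilon}$ we have (13), with*

$$\cos\psi^*(\bar t)=\cos\psi_0\ \mathrm{cd}(\sqrt\Lambda\,\bar t;\cos\psi_0),\qquad \phi_j=\kappa(\psi_j-\psi_0)+O(\epsilon),$$

*where $\mathrm{cd}$ is Jacobi's elliptic function. Over this range, the angle and period of the recession are*

$$\boxed{\ \Phi=|\kappa(\theta_0)|\,(\pi-2\psi_0)+O(\epsilon),\qquad T_{\rm rec}=\frac{4K(\cos\psi_0)}{\sqrt{\epsilon\Lambda}}\,\big(1+O(\epsilon)\big).\ } \tag{16}$$

*Up to $O(\epsilon^{3/2})$, the point $Q_j$ moves to and fro on the segment with ends $\pm\sqrt{\epsilon/\Lambda}\,\cos\psi_0\,\mathbf u$. If $\kappa\ne0$, the precession reverses in every period.*

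*(b) Outside a subset of $\mathcal J$ of length at most $e^{-c_0/\sqrt\epsilon}$, part (a) holds for all $j$. The entire motion, including the azimuth and the position of the contact point, is then quasi-periodic with two frequencies. In particular, the ball stays in a bounded part of the plane.*

When $\Lambda<0$, the libration is about $\psi=0$ and the law becomes $\Phi=2|\kappa|\psi_0+O(\epsilon)$.

### 4.3 Proof of Theorems 1 and 2

By compactness, it is enough to treat a small neighbourhood of one initial datum.

**Step 1: removing the fast phase.** By Lemma A.1, a change of variables that is the identity at $\tau=j\pi$ turns (7) into an autonomous system plus a remainder of size $O(e^{-c_1/\mu})$. Both parts respect (S1) and (S2). In slow time, the autonomous system differs from (9) by $O(\mu^2)$. These bounds hold on a complex domain independent of $\mu$.

**Step 2: the autonomous system has only periodic orbits near the datum.** Consider its $(\hat\psi,q)$ part, with $\hat\psi$ taken modulo $\pi$. By (S2), it is reversible under $\hat\psi\mapsto-\hat\psi$. The fixed set of this map consists of the planes $\hat\psi=0$ and $\hat\psi=\pi/2$.

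An orbit of (9) with $H\ne0,\Lambda$ crosses $\hat\psi=\pi/2$ transversally. Half a period later it crosses the fixed set transversally again. By the implicit function theorem, all nearby orbits of the autonomous system do the same. An orbit that meets the fixed set twice is periodic, with twice the transit time as a period [9].

Label these orbits by the value $y\in\mathbb R^2$ of $q$ at the first crossing. Their period is $\Pi(y)=\Pi_0(y)+O(\mu^2)$. Let $\xi$ be $2\pi/\Pi$ times the slow time elapsed since that crossing. By transversality, $(\xi,y)\mapsto(\hat\psi,q)$ is a local analytic diffeomorphism on a fixed complex neighbourhood. It differs by $O(\mu^2)$ from the corresponding map for (9). In these variables the full system is

$$\frac{d\xi}{d\tau}=\alpha(y)+A(\tau,\xi,y),\qquad \frac{dy}{d\tau}=B(\tau,\xi,y), \tag{17}$$

with $\alpha=\mu T/\Pi$. By (S2), $A$ is even and $B$ is odd in $(\tau,\xi)$. Both are bounded by $\eta=e^{-c_2/\mu}$, as is the remainder in the equation for $\hat\phi$.

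**Step 3: exponentially long times.** For $|\tau|\le\eta^{-1/4}$, integration of (17) gives

$$y=y_0+O(\eta^{3/4}),\qquad \xi=\xi_0+\alpha(y_0)\tau+O(\eta^{1/2}).$$

One more integration shows that $\hat\phi$ is within $O(\eta^{1/4})$ of its value for the autonomous system. The first line of (13) follows, with $\nu$ the ratio of the period for (9) to the period for the autonomous system.

Integrating the $\hat\phi$ component of (7) from $j\pi$ to $(j+1)\pi$ gives the formula for $\phi_{j+1}-\phi_j$. At $\epsilon=0$, the function $dt/d\tau$ is independent of $\hat\psi$ and, by reflection symmetry, even in $Q$. It thus differs from its value on pure rocking by $O(|Q|^2+\epsilon)=O(\epsilon)$. This completes (13).

**Step 4: all times.** Apply Lemma A.2 to (17) with $\delta^{32}=\eta$. The function $H$ has no critical points on $\mathcal K$. By (12), a small box of data is therefore fibred by parallel segments along which the derivative of $\alpha$ is at least $c_3\mu$ in modulus. This is far larger than $\delta^{1/2}$.

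Lemma A.2 and Fubini's theorem show that, outside a set of measure $O(\delta^{1/2})$,

$$y=y_0+O(\delta^{24}),\qquad \xi=\xi_0+\alpha_*\tau+O(\delta^{24})\qquad\text{for all }\tau,$$

where $\alpha_*=\alpha(y_0)+O(\delta^{24})$. After an exponentially small adjustment of $\nu$, we obtain (13) for all $j$. This proves Theorem 1.

**Step 5: release from rest.** Now $q_0=0$, so $D=0$ and $H=\Lambda\cos^2\psi_0$. The solution of (11) is the stated elliptic function. It ranges over $[\psi_0,\pi-\psi_0]$, and

$$\phi^*=\kappa(\psi^*-\psi_0),\qquad q^*=P\mathbf u/\Lambda .$$

For the autonomous system, (S1) makes $\hat\phi$ even in $\tau$. Its derivative is then odd and periodic, so $\hat\phi$ is itself periodic. As a function of $\xi$, it therefore differs from $\kappa(\psi^*-\psi_0)$ by $O(\mu^2)$, with no secular error. Step 3 transfers this estimate to the true solution. Sampling at slow-time intervals $O(\mu)$ misses an extreme value by only $O(\mu^2)$. This proves (a).

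For (b), apply Lemma A.2 to the curve of rest states, along which $d\Pi_0/d\psi_0\ne0$. For a datum in the good set, $d\hat\phi/d\tau$ is an analytic function of the two angles $(\tau,\alpha_*\tau)$. On a fixed complex strip, it differs by $O(\delta^{24})$ from the autonomous rate evaluated at $(\xi_0+\alpha_*\tau,y_0)$. Both rates are odd in $\tau$, by (S1), so both have zero mean.

Termwise integration, using the Diophantine bound in Lemma A.2, shows that the integral of their difference is quasi-periodic and $O(\delta^{23})$. Since $\alpha_*/\alpha(y_0)$ is exponentially close to $1$, the estimate for $\phi_j$ holds for all $j$.

The orientation of the body is an analytic function of $\zeta$ and $\hat\phi+\hat\psi$, so it too is quasi-periodic in $\tau$. The same is then true of the $\tau$-derivative of the contact point. This derivative is odd, because a motion starting from rest is even in time. Its mean vanishes, and termwise integration shows that the contact point is quasi-periodic.

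Finally, $t=t_*\tau+h(\tau,\alpha_*\tau)$ with $t_*>0$ and $h$ analytic on $\mathbb T^2$. The map $\Theta\mapsto\Theta+(1,\alpha_*)h(\Theta)/t_*$ has degree one and Jacobian $(dt/d\tau)/t_*>0$. It is therefore a diffeomorphism of $\mathbb T^2$, and the motion is quasi-periodic in $t$ as well. ∎

## 5. Dependence on the Amplitude

We now examine $\Lambda$ and $\kappa$. In each limit below, $\epsilon\to0$ is taken first. Put

$$d=I_1-a(1-a),\qquad m_0=I_1+(1-a)^2=d+1-a .$$

### 5.1 Small amplitude

As $\theta_0\to0$ we have $\overline W\to\rho(1)d$, where $\rho(1)^2=1/(nm_0)$. It follows, using (4) for the last limit, that

$$\beta(1)\to\frac{I_1}{m_0},\qquad \beta'(1)\to\frac{d(I_3+1-a)}{nm_0^2},\qquad \Big\langle\frac1{1-c}\Big\rangle\to\frac14+\frac a{m_0}.$$

Hence $S_\pm\to(I_1/m_0)\Sigma_\pm$, where

$$\Sigma_+=\frac d{I_3}-\frac12,\qquad \Sigma_-=\frac14+\frac{a-d+d^2/I_3}{m_0}. \tag{18}$$

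If $\Sigma_++\Sigma_-\neq0$, then $\kappa(0)=(\Sigma_+-\Sigma_-)/(\Sigma_++\Sigma_-)$.

Both signs of $\Lambda$ occur, and $|\kappa|$ can exceed $1$. For example, $a=\frac14$ and $I_1=I_3=\frac18$ give $\Sigma_+=-1$ and $\Sigma_-=\frac34$. For this body $\Lambda<0$ at small amplitude, and $\kappa(0)=7$.

### 5.2 Large amplitude

Since $m$ increases with $z$, we have $p(0)\le p(z)\sqrt{1-z}\le p(z)(1-z/2)$. Formula (4) then gives the first of the inequalities

$$\Big\langle\frac1{1-c}\Big\rangle\ge\frac14,\qquad \Big\langle\frac1{1+c}\Big\rangle\ge\frac12, \tag{19}$$

and the second is immediate.

As $\theta_0\to\pi$, the first average stays bounded, because $(p(z)-p(0))/(zp(z))$ is bounded on $(0,1)$. The second is comparable to $E(k)/(k'^2K(k))$, where $k'=\cos\frac12\theta_0$, and so diverges. Therefore

$$S_-=O(1),\qquad S_+=-\beta(-1)\Big\langle\frac1{1+c}\Big\rangle+O(1).$$

Provided $\beta(-1)$ stays away from zero,

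$$\kappa=1+O\big(k'^2\log(1/k')\big). \tag{20}$$

In the same limit, the line (15) tends to $Q_J=I_3b(-1)Q_R$. This is the critical line $Q_J=Q^{\rm crit}_{J,\pi}$ of [3]. Both that line and the rule $\Phi=\pi-2\psi_0$ are thus recovered as $\theta_0\to\pi$.

### 5.3 The condition $\Lambda\ne0$

**Theorem 3.** *(a) For all admissible parameters, $\Lambda$ has at most finitely many zeros in $0<\theta_0<\pi$.*

*(b) Let $\rho_-=\min\rho$ and $b'_+=\max b'$ on $[-1,1]$. Suppose that $d>0$ and*

$$\rho_-d\,\min\Big\{n|b(-1)|,\ \ 8\rho_-+n\big(b(1)+2|b(-1)|-8b'_+\big)\Big\}>a. \tag{21}$$

*Then $\Lambda>0$ for every $\theta_0\in(0,\pi)$, and (20) holds.*

*Proof.* Part (a) is proved in §A.3. For (b), equation (8) gives $\overline W\ge\rho_-d>0$, so $\beta(1)>0$. The first entry in (21) makes $\beta(-1)$ negative and bounded away from zero, which gives (20). Now write

$$S_++S_-=\beta(1)\Big\langle\frac1{1-c}\Big\rangle-\beta(-1)\Big\langle\frac1{1+c}\Big\rangle+\Big\langle2\overline W\rho-\frac{\beta(1)-\beta}{1-c}-\frac{\beta-\beta(-1)}{1+c}\Big\rangle .$$

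By (19) and the mean value theorem,

$$4(S_++S_-)\ge\beta(1)-2\beta(-1)+8\overline W(\rho_--nb'_+).$$

The right side equals $\overline W$ times the second entry in (21), minus $a$. It is therefore positive. ∎

### 5.4 Examples

Two bodies appear in [3]. The simulations use $(a,I_1,I_3)=(0.05,0.35,0.4)$, and the bowling ball has $(0.085,0.362,0.42)$. For both, the quadratic $\rho^{-2}$ lies between $1.367$ and $1.786$ on $[-1,1]$, and

$$1<n<1.161,\quad d>0.284,\quad \rho_->0.748,\quad b(1)>0.775,\quad |b(-1)|>0.811 .$$

The identity $I_3+1-ac=\rho^{-2}+af-(n-1)f^2$ gives

$$b'\le\rho+\frac{\rho^3a^2}{4(n-1)}<0.863 .$$

The left side of (21) thus exceeds $0.748\times0.284\times0.75>0.15$, which is larger than $a$. So Theorems 1 and 2 apply to both bodies **at every amplitude**, and $\kappa\to1$ as $\theta_0\to\pi$.

At small amplitude, however, (18) gives $\kappa(0)\approx0.05$ for the first body and $\kappa(0)\approx-0.16$ for the second. By continuity, the second has a release angle at which $\kappa=0$. At that angle the rocking plane stays fixed in space to within $O(\epsilon)$, while the body turns to and fro through $\pi-2\psi_0$ relative to it.

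For a nearly homogeneous ball, $\kappa$ has a closed form. As $a\to0$ and $n\to1$, both $\rho$ and $m$ become constant and $S_\pm\to\overline W\rho\,\langle1/(1\pm c)\rangle$. By (4), $S_+$ and $S_-$ are then proportional to

$$\int_0^{\pi/2}\frac{d\vartheta}{(1-z)^{3/2}}=\frac E{k'^2},\qquad \int_0^{\pi/2}\frac{(1-z)^{-1/2}-1}z\,d\vartheta=\frac{K-E}{k^2}.$$

Consequently

$$\kappa\to\frac{E-k'^2K}{(2k^2-1)E+k'^2K},\qquad k=\sin\tfrac12\theta_0. \tag{22}$$

The second integrand is positive and less than half the first, so this limit lies strictly between $\frac13$ and $1$. It tends to $\frac13$ at small amplitude. It is about $0.46$ at $\theta_0=\pi/2$ and about $0.96$ at $\theta_0=0.95\pi$, the amplitude used in [3].

## 6. Conclusion

A slight asymmetry drives Jellett's and Routh's quantities along a fixed direction in their plane, at a mean rate proportional to $\sin2\psi$. They in turn make the rocking plane precess, and the result is a pendulum equation. This gives the criterion (14) and the law (16), whose coefficients are the quadratures (10). Reversibility allows the description to be extended to exponentially long times and, for most initial conditions, to all time.

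Three limitations remain. The required smallness of $\epsilon$ depends on $\theta_0$, and our estimates are not uniform as $\theta_0$ approaches $0$, $\pi$ or a zero of $\Lambda$. We do not know the ultimate fate of the exponentially rare exceptional motions. Finally, $H$ and $D$ are integrals of the slow system only, and we make no claim about exact integrals of (1).

## Appendix A

### A.1: Averaging with symmetries

The following is Neishtadt's theorem [8], with the normalization and symmetries that we need.

**Lemma A.1.** *Let $q$ range over a bounded set. For small real $\mu$ there is an analytic change of variables, $O(\mu)$-close to the identity, $\pi$-periodic in $\tau$ and $\hat\psi$, and equal to the identity at $\tau=j\pi$, that transforms (7) into*

$$dX/d\tau=\mu\bar F(X,\mu)+O(e^{-c_1/|\mu|}),\qquad \bar F=[F]_{\mu=0}+O(\mu^2).$$

*Here $[\cdot]$ is the mean over $\tau$. Both terms are independent of $\hat\phi$ and respect (S1) and (S2). The bounds hold on a fixed complex neighbourhood.*

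*Proof.* Replace $X$ by $X+\mu U(\tau,X)$, where $U=\int_0^\tau(F-[F])\,d\tau$. This substitution is periodic, is the identity at $\tau=j\pi$, and commutes with (S1)–(S3). The new field is

$$F^+=(1+\mu\,\partial_XU)^{-1}\big\{[F]+F(\tau,X+\mu U)-F(\tau,X)\big\}.$$

Let $N=\|F-[F]\|$. Shrink the $X$-domain by $r$, where $r$ exceeds a sufficiently large multiple of $|\mu|N$. As long as $\|F\|$ stays bounded, Cauchy's estimate gives

$$\|F^+-[F]\|\le C|\mu|N/r .$$

Take two steps with $r$ fixed. Then $N=O(\mu^2)$. The mean field is analytic in $\mu$ and, by (S3), even, so it equals $[F]_{\mu=0}+O(\mu^2)$.

Continue with $r=4C|\mu|$. Each step at least halves $N$, so the further changes in the mean add up to $O(\mu^2)$ and $\|F\|$ remains bounded. A number of steps proportional to $1/|\mu|$ uses only a fixed part of the domain. ∎

### A.2: Invariant tori through a curve of initial data

Rest states have measure zero in phase space, so the usual measure estimate of KAM theory does not suffice. We adapt the standard iteration [10–12] to obtain an estimate along curves.

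**Lemma A.2.** *Let $Y\subset\mathbb R^2$ be a closed disc. Let (17) be real-analytic on a fixed complex neighbourhood of $\mathbb T^2\times Y$, with $|\alpha|\le1$ and $|A|,|B|\le\delta^{32}$. Suppose $A$ is even and $B$ is odd in $(\tau,\xi)$. For small $\delta$ there is a closed set $\mathcal G\subset\mathbb T\times Y$ of initial points at $\tau=0$ with the following properties.*

*(a) Each solution starting in $\mathcal G$ has the form*

$$(\xi,y)=(\xi_0+\alpha_*\tau,\ y_0)+h(\tau,\alpha_*\tau),$$

*where $h$ is analytic on $\mathbb T^2$ and $O(\delta^{24})$ on a fixed complex strip. Also $\alpha_*=\alpha(y_0)+O(\delta^{24})$, and $|l_0+l_1\alpha_*|\ge\delta|l|^{-3}$ for all $l\in\mathbb Z^2\setminus\{0\}$.*

*(b) Let $\Gamma(u)$ be a curve in $\mathbb T\times Y$ with Lipschitz constant $O(1)$, along which $|\alpha(\Gamma(u))-\alpha(\Gamma(u'))|\ge\delta^{1/2}|u-u'|$. Then $\{u:\Gamma(u)\notin\mathcal G\}$ has measure $O(\delta^{1/2})$.*

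*Proof.* Put $\delta_i=\delta^{(3/2)^i}$ and $w_i=\frac12w_0(1+2^{-i})$, where $w_0$ is the initial strip width in $(\tau,\xi)$. Start with $\mathcal G_0=\mathbb T\times Y$.

At stage $i$ we have a compact set $\mathcal G_i$ and coordinates in which the system has the form (17), with data $\alpha_i,A_i,B_i$ of the same parities. The domain is the strip of width $w_i$, times the complex balls of radius $\delta_i^5$ about the $y$-coordinates of the points of $\mathcal G_i$. On it, $|A_i|,|B_i|\le\delta_i^{32}$, and $\partial_y\alpha_i$ is bounded uniformly in $i$. Let $a_i:\mathcal G_i\to\mathbb R$ be the value of $\alpha_i$ at the $y$-coordinate of the point.

*The step.* Let $\mathcal G_{i+1}$ be the subset where

$$|l_0+l_1a_i|\ge\delta_i^3\qquad\text{for }0<|l|\le\delta_i^{-1}.$$

On the corresponding balls, these divisors remain at least $\frac12\delta_i^3$ in modulus. Let $L=\partial_\tau+\alpha_i(y)\partial_\xi$, and let $[\cdot]$ now denote the mean over $\mathbb T^2$. A superscript $\le$ denotes Fourier truncation to $|l|\le\delta_i^{-1}$. Solve, with zero means,

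$$LV=B_i^{\le},\qquad LU=A_i^{\le}-[A_i]+\partial_y\alpha_i\cdot V .$$

The first equation is solvable because $B_i$ is odd. There are $O(\delta_i^{-2})$ modes, so $V=O(\delta_i^{27})$ and $U=O(\delta_i^{24})$. On the balls of half the radius and a slightly narrower strip, $Z=(U,V)$ has derivatives $O(\delta_i^{19})$.

Since $U$ is odd and $V$ is even, the substitution $(\xi,y)\to(\xi,y)+Z$ preserves the parities. Put $\alpha_{i+1}=\alpha_i+[A_i]$ and $R_i=(A_i,B_i)$. Then

$$\begin{aligned}(1+\partial Z)R_{i+1}={}&\big(\alpha_i(y+V)-\alpha_i-\partial_y\alpha_i\cdot V,\ 0\big)+\big(R_i\circ(\mathrm{id}+Z)-R_i\big)\\&-[A_i]\,\partial_\xi Z+(R_i-R_i^{\le}).\end{aligned}$$

By Cauchy's estimates, the first three terms are $O(\delta_i^{49})$, $O(\delta_i^{51})$ and $O(\delta_i^{51})$. On the strip of width $w_{i+1}$, the last term is smaller than any fixed power of $\delta_i$. Hence $|R_{i+1}|\le\delta_i^{48}=\delta_{i+1}^{32}$.

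The new balls, of radius $\delta_i^{15/2}$, fit inside the old half-balls, and $\partial_y\alpha_{i+1}-\partial_y\alpha_i=O(\delta_i^{27})$. This closes the induction.

*Convergence.* For a point of $\bigcap\mathcal G_i$, the successive $y$-coordinates converge to a limit $y_\infty$ lying in every one of its balls, and $a_i\to\alpha_*$. The composed substitutions have derivatives bounded by $2$. They converge uniformly at $y=y_\infty$ on the strip of width $w_0/2$, with total displacement $O(\delta^{24})$. Since $R_i\to0$, the limit carries the linear flow with frequencies $(1,\alpha_*)$ to the flow of (17), on a torus through the given point. Let $\mathcal G$ be the subset of $\bigcap\mathcal G_i$ on which $\alpha_*$ satisfies the Diophantine bound. This gives (a).

*Measure.* In the coordinates of stage $i$, the difference $a_{i+1}-a_i$ is analytic and $O(\delta_i^{27})$ within distance $\delta_i^5/4$ of $\mathcal G_{i+1}$. Its Lipschitz constant on that set is therefore $O(\delta_i^{22})$. In the same way, each inverse substitution has Lipschitz constant $1+O(\delta_i^{19})$ there. Thus $a_i-a_0$ has Lipschitz constant $O(\delta^{22})$ on $\mathcal G_i$. For surviving points of the curve,

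$$|a_i(\Gamma(u))-a_i(\Gamma(u'))|\ge\tfrac12\delta^{1/2}|u-u'| ,$$

and the same holds for $\alpha_*$.

At stage $i$, each of the $O(\delta_i^{-2})$ conditions removes a set of parameters of diameter $O(\delta_i^3\delta^{-1/2})$. The final Diophantine conditions remove $O(\delta^{1/2}\sum|l|^{-3})$. The total is $O(\delta^{1/2})$. ∎

### A.3: Proof of Theorem 3(a)

By (4), $\Lambda$ is analytic in $k^2$ on $[0,1)$. It suffices to show that it has no zeros for small $e=1-k^2>0$.

Let $\mathbf w(c)=(-aI_1,W)$. Up to positive factors independent of $k$,

$$T\mathbf u=\int_0^{k^2}\frac{(k^2-z)^{1/2}\,\mathbf w}{[mz(1-z)]^{1/2}}\,dz,\qquad T\ell_\psi(Q)=\mathrm{f.p.}\!\int_0^{k^2}\frac{m^{1/2}\,s^2V_\psi(Q)}{(k^2-z)^{1/2}[z(1-z)]^{3/2}}\,dz. \tag{23}$$

Define

$$M(a)=\frac{\partial}{\partial z}\Big[(1-z)^{-3/2}m^{1/2}s^2V_\psi(\mathbf w(1))\Big]_{z=0}.$$

By (4), $\Lambda/\langle\dot\theta^2\rangle\to M/(4\sqrt{m_0})$ as $k\to0$. Comparison with (10) and (18) gives

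$$M(a)=2I_1m_0^{-1/2}(\Sigma_++\Sigma_-).$$

Both sides are analytic in $a$, so this identity holds for $-1<a<1$.

To study (23) as $e\to0$, put $x=1-z$ and fix a small $x_0$. The range $x\ge x_0$ contributes a function analytic at $e=0$. On $e\le x\le x_0$, expand the regular factors in powers of $x$. The resulting integrals $J_l=\int_e^{x_0}x^{l-1/2}(x-e)^{-1/2}dx$ satisfy

$$J_0=-\log e+\text{analytic},\qquad lJ_l=x_0^{l-1/2}(x_0-e)^{1/2}+(l-\tfrac12)\,eJ_{l-1}.$$

The recurrence shows that the series converge for $|e|<x_0/2$. It also shows that $J_{-1}$ contains no logarithm, and that $J_1-eJ_0$ has logarithmic part $\frac12e\log e$. Multiplying the two integrals in (23), we obtain

$$T^2\Lambda=g_0(e)+g_1(e)\log e+g_2(e)\log^2e ,$$

with $g_0,g_1,g_2$ meromorphic at $e=0$. The coefficient of $e$ in $g_2$ is a nonzero multiple of

$$\frac{\partial}{\partial x}\Big[(1-x)^{-3/2}m^{1/2}s^2V_\psi(\mathbf w(-1))\Big]_{x=0}. \tag{24}$$

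The substitution $(c,a)\to(-c,-a)$ exchanges $z$ and $x$. It preserves $m$, $\rho$ and $W$, and changes the sign of $b$. It therefore preserves

$$s^2V_\psi(-aI_1,Q_R)=\rho s^2Q_R+c(a+nbQ_R).$$

Hence (24) equals $M(-a)$.

Put $\tilde d=I_1+a(1+a)$ and $\varrho=2\tilde d/I_3$. By (18), $M(-a)$ is a positive multiple of

$$2\varrho(2\tilde d+1+a)-5\tilde d-1-5a .$$

Admissibility gives $\varrho\ge1+2a$ and $\varrho\ge2\tilde d$. Therefore

$$2\varrho(2\tilde d+1+a)=4\tilde d\varrho+\tfrac12\varrho+(\tfrac32+2a)\varrho\ \ge\ 5\tilde d+\tfrac32+5a+4a^2 .$$

So $M(-a)>0$, and $g_2$ is not identically zero. It follows that $T^2\Lambda$ is asymptotic to a nonzero multiple of $e^l\log^ie$, for some integers $l$ and $i$. In particular, it has no zeros for small $e>0$. ∎
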